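# ON THE EXISTENCE OF FINITE MATRIX PRODUCT STATES FOR AN OPEN REACTION-DIFFUSION CHAIN

Claude

*Autonomous unpublished manuscript*

**Abstract:** We study the asymmetric coagulation-decoagulation model with arbitrary injection and extraction of particles at both ends. Its stationary state is obtained for all rates as an explicit matrix product. We prove that matrices of bounded dimension exist if and only if one quadratic condition holds at each end. In that case two dimensions suffice, unless the chain is closed. For all other rates the state has the largest possible rank across every cut, except possibly for nine central ones, so that a chain of $N$ sites needs matrices of dimension at least $2^{N/2-5}$. We also find the bulk phase diagram and the scaling form of the $n$-point functions for general reservoirs.

**Key words:** Reaction-diffusion systems, matrix product states, open boundaries, quadratic algebras, free fermions

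**PACS numbers:** 02.50.Ey, 05.40.-a, 05.70.Ln

---

The stationary state of a two-state chain with $N$ sites consists of $2^N$ probabilities, yet sometimes a few small matrices generate all of them. Following the solution of the exclusion process [1], Hinrichsen, Sandow and Peschel [2] showed that this can also happen when particles react. They introduced a quadratic algebra with four generators and found a four-dimensional representation for the closed coagulation-decoagulation chain. They asked when such representations exist and what happens when the ends are opened. This letter answers both questions for their model, for all values of the four boundary rates.

Let $\tau_j\in\{0,1\}$ be the occupation of site $j$. A stationary state has matrix product form if

$$
P(\tau_1,\ldots,\tau_N)=Z_N^{-1}\,\langle W|\prod_{j=1}^N\bigl(\tau_jD+(1-\tau_j)E\bigr)|V\rangle ,\qquad Z_N=\langle W|C^N|V\rangle , \tag{1}
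$$

where $C=D+E$. Cut the chain after site $m$ and regard $P$ as a $2^m\times2^{N-m}$ matrix. Its rank $R_N(m)$ is at most $2^{\min(m,N-m)}$. Since (1) factorizes this matrix through the auxiliary space, the dimension of that space is at least $R_N(m)$. This remains true if the matrices depend on $N$ and on the site.

Three kinds of results are available so far (see [3] for a review).

First, Krebs and Sandow [4] proved that the algebra of [2] always has an infinite-dimensional representation. Their construction takes the stationary states as input, so it does not determine them.

Second, small representations are known for special rates. Jafarpour [5] found a two-dimensional one for the present model, with one reservoir whose rates obey a linear constraint. He posed the general phase diagram as an open problem. His solution was extended and interpreted in terms of shocks in [6], and the four-dimensional solution was extended to other closed chains in [7].

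Third, Hieida and Sasamoto [8] used $R_N(m)$ on short chains to test for representations of a given small dimension. Such tests do not exclude larger ones. The exclusion process, for example, has representations of every finite dimension on suitable surfaces in parameter space [9]. We shall see that nothing similar occurs here.

In the model of [2], a particle hops to the left with rate $q>0$ and to the right with rate $q^{-1}$. It merges with any particle on the target site. It creates a new particle on an empty left or right neighbour with rate $\Delta q$ or $\Delta q^{-1}$, where $\Delta\ge0$. We put $\gamma=\sqrt{1+\Delta}$. In addition, particles are injected and extracted with rates $\alpha_L,\beta_L\geq 0$ at site $1$ and $\alpha_R,\beta_R\geq 0$ at site $N$. According to [2], the weights (1) are stationary if there are matrices $\bar E,\bar C$ with

$$
\begin{aligned}
&[C,\bar C]=[E,\bar E]=0,\\
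&\bar EC-E\bar C=(\gamma^2q+q^{-1})EC-\gamma^2q\,EE-q^{-1}CC,\\
&\bar CE-C\bar E=(\gamma^2q^{-1}+q)CE-\gamma^2q^{-1}EE-q\,CC,
\end{aligned} \tag{2}
$$

$$
\langle W|(\alpha_LE-\beta_LD+\bar E)=\langle W|\bar C=0,\qquad
(\alpha_RE-\beta_RD-\bar E)|V\rangle=\bar C|V\rangle=0 . \tag{3}
$$

The answer is governed by the two numbers $\kappa_L=\alpha_L\hat\alpha_L$ and $\kappa_R=\alpha_R\hat\alpha_R$, where

$$
\hat\alpha_L=\alpha_L-\Delta(\beta_L+q^{-1}-q),\qquad
\hat\alpha_R=\alpha_R-\Delta(\beta_R+q-q^{-1}). \tag{4}
$$

Our main result is the following alternative.

*If $\kappa_L=\kappa_R=0$, the stationary state is given by a representation of (2), (3) of dimension at most two, or at most four for the closed chain. For all other rates,*

$$
R_N(m)=2^{\min(m,N-m)}\qquad\text{whenever } |N-2m|\ge9 . \tag{5}
$$

The first part collects the solutions of [2,5,6]. The second part shows that this list is complete. Taking $m=\lfloor(N-9)/2\rfloor$, any product form for the remaining rates has dimension at least $2^{N/2-5}$. This is optimal up to the constant factor, since site-dependent matrices of dimension at most $2^{N/2}$ can represent any state.

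If $\alpha_L=\alpha_R=0$, the chain is either closed, which is the case solved in [2], or it empties, which corresponds to $E=C=1$, $\bar E=\bar C=0$. From now on we assume $\alpha_L+\alpha_R>0$. The full lattice can then be reached from every configuration, so the stationary state is unique.

We first compute this state, using empty intervals [10]. That method was applied to the closed chain in [11], where it was remarked that reservoirs can be included. It was applied to injection without decoagulation or extraction in [12]. Pfaffian formulas for several intervals were obtained in [13] for pure coagulation, and in [14] for the present bulk dynamics on the infinite line. We take the rescaling by powers of $\gamma$ used below from [14].

Let $\Omega(S)$ be the probability that all sites of a set $S$ are empty. We describe $S$ by the ends $0\le x_1<\dots<x_{2n}\le N$ of its maximal intervals $\{x_{2i-1}+1,\ldots,x_{2i}\}$. A bond lying entirely inside or outside $S$ does not contribute to $d\Omega(S)/dt$. The other bonds and the reservoirs give the backward equation of the following process on sets:

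- A left end $x\ge1$ moves to $x+1$ with rate $q$ and to $x-1$ with rate $\gamma^2q^{-1}$.
- A right end $y\le N-1$ moves to $y+1$ with rate $\gamma^2q$ and to $y-1$ with rate $q^{-1}$.
- An end at $0$ moves to $1$ with rate $\beta_L$, and it kills the process with rate $\alpha_L$.
- An end at $N$ moves to $N-1$ with rate $\beta_R$, and it kills the process with rate $\alpha_R$.

Two ends that meet are deleted. In the stationary state, $\Omega(S)$ is the probability that this process reaches the empty set before it is killed.

Put $c=\frac12(q+q^{-1})(1+\gamma^2)$ and $\delta=\frac12\Delta(q-q^{-1})$. Define a tridiagonal matrix $L$ with indices $0,\ldots,N$ by

$$
\begin{aligned}
&L_{x,x-1}=\gamma q^{-1},\qquad L_{xx}=-c,\qquad L_{x,x+1}=\gamma q\qquad(0<x<N),\\
&L_{00}=-\alpha_L-\beta_L-\delta,\qquad L_{01}=\gamma\beta_L,\\
&L_{NN}=-\alpha_R-\beta_R+\delta,\qquad L_{N,N-1}=\gamma\beta_R .
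\end{aligned} \tag{6}
$$

On $F(x_1,\ldots,x_{2n})=\gamma^{|S|}\Omega(S)$, the rules above act as $L+\delta$ on each left end and as $L-\delta$ on each right end. Hence

$$
\frac{dF}{dt}=\sum_{i=1}^{2n}L_{x_i}F , \tag{7}
$$

where $L_{x_i}$ acts on the $i$-th argument.

The matrix $L$ has the same characteristic polynomial $\chi(z)=\det(z-L)$ as the symmetric tridiagonal matrix $J$ with $J_{xx}=L_{xx}$ and $J_{x,x+1}=(L_{x,x+1}L_{x+1,x})^{1/2}$. Its eigenvalues $\lambda_0\ge\dots\ge\lambda_N$ are therefore real.

Let $\mathcal LX=LX+XL^T$. On antisymmetric matrices, $\mathcal L$ has the eigenvalues $\lambda_k+\lambda_l$ with $k<l$. It is also similar to the generator of a single interval, stopped when the interval disappears or is killed. Every interval other than the whole chain can shrink and disappear, and the whole chain is killed with rate $\alpha_L+\alpha_R$. All states are thus transient, and

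$$
\lambda_k+\lambda_l<0\qquad(k\ne l). \tag{8}
$$

Let $\varepsilon_x$ be the unit vectors, and write $u\wedge v=uv^T-vu^T$. The vectors $e(x)=\gamma^x$ and $f(x)=\gamma^{-x}$ satisfy

$$
(L-\delta)e=-\hat\alpha_L\varepsilon_0-\alpha_R\gamma^N\varepsilon_N,\qquad
(L+\delta)f=-\alpha_L\varepsilon_0-\hat\alpha_R\gamma^{-N}\varepsilon_N . \tag{9}
$$

We define

$$
\Sigma=\alpha_L\,\varepsilon_0\wedge e+\alpha_R\gamma^Nf\wedge\varepsilon_N,\qquad
G=-\int_0^\infty\exp(tL)\,\Sigma\,\exp(tL^T)\,dt,\qquad M=fe^T+G . \tag{10}
$$

By (8) the integral converges, and $G$ is the antisymmetric solution of $\mathcal LG=\Sigma$. By (9), $\mathcal L(fe^T)$ equals $-\Sigma$ above the diagonal. Therefore

$$
M(x,x)=1,\qquad(\mathcal LM)(x,y)=0\quad\text{for }x<y . \tag{11}
$$

We can now give the matrices. The auxiliary space is the Grassmann algebra generated by $\eta$ and $\xi_x$, $x\in\mathbb Z$. Let $C$ be the automorphism $\eta\mapsto\gamma\eta$, $\xi_x\mapsto\xi_{x+1}$, and set

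$$
\theta_x=\gamma^x\eta+\gamma^{-x}\frac{\partial}{\partial\eta}+\xi_x,\qquad
E=\gamma^{-1}\theta_0\theta_1C,\qquad D=C-E,\qquad|V\rangle=1 . \tag{12}
$$

The functional $\langle W|$ vanishes on odd monomials and on monomials containing $\eta$. On the others it is given by

$$
\langle W|V\rangle=1,\qquad\langle W|\xi_{x_1}\cdots\xi_{x_{2n}}|V\rangle=\operatorname{Pf}\bigl[G(x_i,x_j)\bigr], \tag{13}
$$

with $G=0$ if an index lies outside $0,\ldots,N$. As in [2], the matrices are independent of $N$. The length and the boundary rates enter only through $\langle W|$.

To prove that (12), (13) give the stationary state, note that $\theta_x^2=1$, $C\theta_x=\theta_{x+1}C$ and $C|V\rangle=|V\rangle$. In particular $Z_N=1$. The value of $\Omega(S)$ in the state (1) is the word with $E$ on $S$ and $C$ elsewhere. Moving all factors $C$ to the right gives

$$
F(x_1,\ldots,x_{2n})=\langle W|\theta_{x_1}\cdots\theta_{x_{2n}}|V\rangle=\operatorname{Pf}\bigl[M(x_i,x_j)\bigr]_{i<j}. \tag{14}
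$$

The second equality is Wick's theorem. The $\eta$-part of $\theta$ has the contraction $\gamma^{y-x}$, the $\xi$-part has the contraction $G(x,y)$, and the two parts anticommute. Since $\theta_x^2=1$, formula (14) respects the deletion of coinciding ends.

Applying $\sum_iL_{x_i}$ to the Pfaffian produces terms that each contain a factor $(\mathcal LM)(x_i,x_j)$ with $x_i<x_j$. They vanish by (11). The $\Omega(S)$ determine all weights, so the state is stationary, and by uniqueness it equals $P$. For example, the density is $\langle\tau_j\rangle_N=-\gamma^{-1}G(j-1,j)$.

These matrices also represent the bulk algebra. Let $T$ be the even derivation with $T\eta=\delta\eta$ and $T\xi_x=\gamma q\,\xi_{x+1}+\gamma q^{-1}\xi_{x-1}-c\,\xi_x$. It commutes with $C$, and

$$
[T,\theta_x]=\gamma q\,\theta_{x+1}+\gamma q^{-1}\theta_{x-1}-c\,\theta_x .
$$

Put $\bar C=-TC$ and $\bar E=-\gamma^{-1}\theta_0(T-\delta)\theta_1C$. Then $E\bar E$ and $\bar EE$ both equal $-\gamma^{-2}\theta_0(T-\delta)\theta_2C^2$, while

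$$
\bar EC-E\bar C=-\gamma^{-1}\theta_0\bigl([T,\theta_1]-\delta\theta_1\bigr)C^2,\qquad
\bar CE-C\bar E=-\gamma^{-1}\bigl([T,\theta_1]+\delta\theta_1\bigr)\theta_2C^2 .
$$

Since $c\pm\delta=\gamma^2q^{\pm1}+q^{\mp1}$, these are the relations (2). For this representation the direct check above takes the place of (3), which we do not claim as an identity between vectors.

The rank of the state can be read off from $M$. Let $r(m)$ be the rank of the block $M(x,y)$ with $0\le x\le m\le y\le N$. Then

$$
R_N(m)=2^{\,r(m)-1}. \tag{15}
$$

The argument is a version of the mode decomposition of Gaussian fermionic states [15]. Subsets of the left part of the chain correspond, through their ends, to even subsets $I\subset\{0,\ldots,m\}$. Subsets of the right part correspond to even subsets $I'\subset\{m,\ldots,N\}$. Invertible transformations on the two sides therefore turn $P$ into the matrix $\langle W|\theta_I\theta_{I'}|V\rangle$, where $\theta_I$ is the ordered product. By Wick's theorem, its entries are the coefficients of the Grassmann monomials $\zeta_I\zeta'_{I'}$ in

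$$
\exp\Bigl(\sum_{x<x'\le m}M(x,x')\zeta_x\zeta_{x'}\Bigr)\,
\exp\Bigl(\sum_{m\le y<y'}M(y,y')\zeta'_y\zeta'_{y'}\Bigr)\,
\exp\Bigl(\sum_{x\le m\le y}M(x,y)\zeta_x\zeta'_y\Bigr).
$$

The first two factors are even and invertible, and each acts on one side only, so they do not change the rank. Separate linear changes of $\zeta$ and $\zeta'$ bring the third to the form $\prod_{i=1}^{r(m)}(1+\zeta_i\zeta'_i)$. Here $r(m)\ge1$ because $M(m,m)=1$. The expansion contains $2^{r(m)-1}$ independent terms that are even on each side, which proves (15).

*The case $\kappa_L=\kappa_R=0$:* If both injection rates are positive, then $\hat\alpha_L=\hat\alpha_R=0$. The numbers $E=1$, $D=\Delta$, $\bar E=2\delta$, $\bar C=0$ solve (2), (3) and give a product measure.

Otherwise, after reflecting the chain if necessary, $\alpha_L>0$ and $\hat\alpha_L=\alpha_R=0$. This forces $\Delta>0$. Direct multiplication shows that (2), (3) are solved by

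$$
E=\begin{pmatrix}1&1\\0&q^2\end{pmatrix},\quad
D=\begin{pmatrix}\Delta&0\\0&0\end{pmatrix},\quad
\bar E=\frac{\Delta}{q}\begin{pmatrix}q^2-1&-1\\0&0\end{pmatrix},\quad\bar C=0,
$$

$$
\langle W|=\bigl(\alpha_Lq^2,\ \Delta q^{-1}-\alpha_L\bigr),\qquad|V\rangle=\bigl(1,\ q\beta_R+q^2-1\bigr)^T. \tag{16}
$$

The full lattice has weight $\alpha_Lq^2\Delta^N\ne0$, so the weights are a nonzero multiple of $P$. This is the shock solution of [5,6] in a convenient basis.

*The case $(\kappa_L,\kappa_R)\ne(0,0)$:* By reflection we may assume $m\le N/2$. In view of (15), we must show that the $m+1$ rows of the block are independent. We do this by extracting a definite quadratic form from $M$.

Let $Q_\pm X=(L\pm\delta)X(L\pm\delta)^T$. These maps commute with $\mathcal L$ and obey $Q_+-Q_-=2\delta\mathcal L$. For $s=0,N$, let $X_s$ be the antisymmetric solution of $\mathcal LX_s=\varepsilon_s\wedge L\varepsilon_s$. We claim that $Y=Q_-M$ satisfies

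$$
Y(x,y)=\kappa_LX_0(x,y)-\kappa_RX_N(x,y)\qquad(x<y). \tag{17}
$$

To see this, split $G=G_L+G_R$ according to the two terms of $\Sigma$. From (9),

$$
\mathcal L(Q_-G_L+Q_+G_R)=\kappa_L\,\varepsilon_0\wedge L\varepsilon_0-\kappa_R\,\varepsilon_N\wedge L\varepsilon_N-\alpha_L\alpha_R\gamma^N\mathcal L(\varepsilon_0\wedge\varepsilon_N).
$$

Inverting $\mathcal L$ and subtracting $2\delta\mathcal LG_R$ gives

$$
Q_-G=\kappa_LX_0-\kappa_RX_N-\alpha_R\gamma^N(\alpha_L\varepsilon_0+2\delta f)\wedge\varepsilon_N .
$$

Again by (9), $Q_-(fe^T)$ equals $\alpha_R\gamma^N(\alpha_L\varepsilon_0+2\delta f)\varepsilon_N^T$ above the diagonal. This cancels the last term there, and (17) follows.

Suppose first that $\beta_L,\beta_R>0$. Then $L$ is conjugate to $J$ by a diagonal matrix, and its eigenvalues are simple. Its spectral projectors $\Pi_k$ have diagonal entries $w_k(x)\ge0$, which are the squared components of the normalized eigenvectors of $J$. They are strictly positive for $x=0,N$. The corner entries of the resolvent give

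$$
(\Pi_k)_{N0}=\frac{p_-}{\chi'(\lambda_k)},\qquad(\Pi_k)_{0N}=\frac{p_+}{\chi'(\lambda_k)},
$$

with $p_-=\gamma\beta_R(\gamma/q)^{N-1}$ and $p_+=\gamma\beta_L(\gamma q)^{N-1}$. Moreover,

$$
X_s=\sum_{k\ne l}\frac{\lambda_l-\lambda_k}{\lambda_l+\lambda_k}\,(\Pi_k\varepsilon_s)(\Pi_l\varepsilon_s)^T . \tag{18}
$$

For a polynomial $h$ of degree less than $N$, the residues of $h(z)(z-\lambda_k)/[(z+\lambda_k)\chi(z)]$ sum to zero. Hence

$$
\sum_{l\ne k}\frac{\lambda_l-\lambda_k}{\lambda_l+\lambda_k}\,\frac{h(\lambda_l)}{\chi'(\lambda_l)}=-\frac{h(-\lambda_k)}{d_k},\qquad
d_k=\prod_{l\ne k}(-\lambda_k-\lambda_l). \tag{19}
$$

By (8), every $d_k$ is positive.

Now let $g,h$ be polynomials with $\deg g+\deg h<N$. The row vector $\varepsilon_0^Tg(-L)$ is supported on $x\le\deg g$, and $\varepsilon_N^Th(L)$ on $y\ge N-\deg h$. The form

$$
B(g,h)=\varepsilon_0^Tg(-L)\;Y\;h(L)^T\varepsilon_N
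$$

therefore involves only entries of $Y$ above the diagonal. Insert (17) and (18). Use (19) for the sum over $l$ in $X_0$ and for the sum over $k$ in $X_N$. The result is

$$
B(g,h)=-\sum_{k=0}^N\frac1{d_k}\Bigl[\kappa_L\,p_-\,w_k(0)\,(gh)(-\lambda_k)+\kappa_R\,p_+\,w_k(N)\,(gh)(\lambda_k)\Bigr]. \tag{20}
$$

Each reservoir thus contributes a sum whose weights all have one sign.

To include vanishing extraction rates, write $a=L_{00}$ and $b=L_{NN}$, and put

$$
\ell=\varepsilon_1^T(L-a),\qquad\ell'=\varepsilon_{N-1}^T(L-b),\qquad
B_1(g,h)=\ell\,g(-L)\;Y\;\bigl(\ell'h(L)\bigr)^T .
$$

The first and last rows of $L$ give $\gamma\beta_L\,\ell=\varepsilon_0^T(L-a)^2$ and $\gamma\beta_R\,\ell'=\varepsilon_N^T(L-b)^2$. The eigenvalue equation of $J$ gives

$$
(\lambda_k-a)^2w_k(0)=\gamma^2q^{-1}\beta_L\,w_k(1),\qquad(\lambda_k-b)^2w_k(N)=\gamma^2q\,\beta_R\,w_k(N-1).
$$

For $\deg g+\deg h\le N-5$, we apply (20) to $(z+a)^2g$ and $(z-b)^2h$ and obtain

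$$
\begin{aligned}
B_1(g,h)=-\gamma^N\sum_{k=0}^N\frac1{d_k}\Bigl[&\;\kappa_L\,q^{-N}w_k(1)\,(\lambda_k+b)^2\,(gh)(-\lambda_k)\\
&+\kappa_R\,q^{N}w_k(N-1)\,(\lambda_k+a)^2\,(gh)(\lambda_k)\Bigr].
\end{aligned} \tag{21}
$$

This formula holds for all $\beta_L,\beta_R\ge0$. Indeed, approach the given rates along a sequence for which the orthonormal eigenvectors of $J$ converge. Inequality (8) holds at the limit, so $Y$ converges and the $d_k$ have positive limits.

Call a row vector $u$ *null at $m$* if it is supported on $\{0,\ldots,m\}$ and $(uM)(y)=0$ for all $y\ge m$. We must show that such a vector vanishes, and we may take it to be real. For $y\ge m+1$, equation (11) gives $(uLM)(y)=-(uML^T)(y)=0$. Hence both $u$ and $uL$ are null at $m+1$.

Let $u$ be null at $m$, with $N-2m\ge9$. We can write

$$
u(L-a)^2=\ell\,g(-L),\qquad\deg g\le m . \tag{22}
$$

If $\beta_L>0$, then $u=\varepsilon_0^Tg_0(-L)$ for some $g_0$ of degree at most $m$, and we take $g=\gamma\beta_Lg_0$. If $\beta_L=0$, then $u=u_0\varepsilon_0^T+\varepsilon_1^Tg_0(-L)$ with a number $u_0$ and $\deg g_0\le m-1$. In that case $\varepsilon_0^T(L-a)=0$, and we take $g=-(z+a)g_0$.

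The vector $\ell g(-L)(L-\delta)=u(L-a)^2(L-\delta)$ is null at $m+3$. If $\deg h\le m+3$, the vector $\ell'h(L)(L-\delta)$ is supported on $y\ge N-m-6\ge m+3$. Since $Y=(L-\delta)M(L-\delta)^T$, it follows that

$$
B_1(g,h)=0\qquad\text{for all }h\text{ with }\deg h\le m+3 . \tag{23}
$$

Choose $h=\pi g$, where

$$
\pi(z)=1\quad\text{if }\kappa_L\kappa_R\ge0,\qquad\pi(z)=z(z^2-\lambda_0^2)\quad\text{if }\kappa_L\kappa_R<0 .
$$

Then $\deg g+\deg h\le2m+3\le N-6$, so (21) applies. By (8), $\lambda_k\le-|\lambda_0|$ for $k\ge1$. The second choice of $\pi$ therefore satisfies $\pi(-\lambda_k)\ge0\ge\pi(\lambda_k)$ for every $k$. In both cases all terms of (21) have the same sign, and by (23) each of them vanishes.

Suppose $\kappa_L\ne0$. The vectors $J^i\varepsilon_1$ with $0\le i\le N-2$ are independent, so $w_k(1)>0$ for at least $N-1$ distinct eigenvalues. The factors $(\lambda_k+b)^2$ and $\pi(-\lambda_k)$ vanish for at most four of them. Thus $g$ has at least $N-5>m$ zeros, and $g=0$. If instead $\kappa_R\ne0$, the same argument applies to the second sum.

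For $\beta_L>0$ this gives $u=0$. For $\beta_L=0$ it gives $u=u_0\varepsilon_0^T$, and hence $u_0M(0,m)=0$. But $\gamma^{-m}M(0,m)$ is the probability that the first $m$ sites are empty. This is positive, because all particles can hop to site $N$. So $u=0$ again. Therefore $r(m)=m+1$, and (5) is proved.

When $\beta_L,\beta_R>0$ and $\kappa_L\kappa_R\ge0$, the constant $9$ can be replaced by $2$. In that case write the null vector as $u=\varepsilon_0^Tg(-L)$. Since $u(L-\delta)$ is null at $m+1$, we have $B(g,g)=0$ as soon as $N-2m\ge2$. Then (20) forces $g=0$.

In contrast to the rank, the bulk phase diagram does not depend on whether $\hat\alpha_L$ and $\hat\alpha_R$ vanish. Let $\Delta>0$ and $\rho=\Delta/(1+\Delta)$, and orient the chain so that $q\ge1$. For $j_i/N\to s_i$ with $0<s_1<\dots<s_n<1$, we find

$$
\lim_{N\to\infty}\langle\tau_{j_1}\cdots\tau_{j_n}\rangle_N=
\begin{cases}
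\rho^n&\text{if }\alpha_R>0\text{ or }\Delta>q^2-1,\\
\rho^n(1-s_n)&\text{if }\alpha_R=0\text{ and }\Delta=q^2-1,\\
0&\text{if }\alpha_R=0\text{ and }\Delta<q^2-1.
\end{cases} \tag{24}
$$

To prove this, start the process on sets from any $S\subset\{j_1,\ldots,j_n\}$. Left ends drift with velocity $v_-=q-\gamma^2q^{-1}$, and right ends with velocity $v_+=\gamma^2q-q^{-1}>\max(v_-,0)$. The following statements hold up to events whose probability tends to zero.

During a time $t_0N$, with $t_0$ small, the intervals touch neither each other nor the boundaries. Their lengths are independent random walks whose upward and downward rates have the ratio $\gamma^2$. Each interval thus disappears with limiting probability $\gamma^{-2}=1-\rho$, and otherwise reaches a length of order $N$.

Suppose some intervals survive, and let $j_i$ be the origin of the leftmost one. On the time scale $N$, the ends follow their drifts up to $o(N)$, by the law of large numbers. An end that drifts into a boundary stays within $O(\log N)$ of it up to time $N^3$, since its excursions have exponential tails. If the injection rate there is positive, it kills the process within a time $o(N)$. There are three possibilities.

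1. If $\alpha_R>0$, the rightmost end reaches $N$ while its interval still has length of order $N$, and the process is killed. If $\alpha_R=0$ and $v_-<0$, the leftmost end does the same at $0$, where $\alpha_L>0$.
2. If $\alpha_R=0$ and $v_-=0$, the survivors merge within a time $O(N)$ into one interval. Its right end stays near $N$, and its left end performs a symmetric walk from $s_iN+o(N)$. With limiting probability $s_i$ this walk meets the right end before visiting $0$, and the set becomes empty. Otherwise it reaches $0$. The process is then killed before the walk reaches $N/2$, because each excursion from $0$ gets that far with probability $O(1/N)$.
3. If $\alpha_R=0$ and $v_->0$, the left ends travel to the right boundary without visiting $0$, and the set becomes empty.

The limits of all $\Omega(S)$ are therefore those of a state with independent sites of density $\rho$ to the left of a point $UN$ and no particles to its right. In the three cases, $U$ equals $1$, is uniform on $(0,1)$, or equals $0$. Inclusion-exclusion gives the limit $\rho^n\,\mathrm{Prob}(U>s_n)$, which is (24).

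Thus any injection at the upstream end removes the low-density phase. Without it, the transition stays at $\Delta=q^2-1$. The linear dependence on the last position alone, found in [2] for the closed chain, then persists for every $\alpha_L>0$ and all extraction rates. It does not require a finite representation.

The model is solvable by free fermions for all rates, yet finite representations exist only on the surfaces $\kappa_L=\kappa_R=0$, and only the closed chain needs more than two dimensions. We have not determined the exact rank at the central cuts excluded in (5). Our bound also concerns exact representations only, and it would be useful to know how well small matrices approximate the state (12), (13). For bulk rates outside the free-fermion family, such as those of [7], formula (15) is not available, and a classification of the open chains would need a different argument.
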